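\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Nvir}{\mathcal{N}^{\mathrm{vir}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
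\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Enumerating linear series of every rank with moving ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear series of arbitrary rank $r$ on a general curve of genus $g$, with arbitrary vanishing sequences imposed at fixed general points and at $m$ moving points. We compute their virtual number in closed form for all $g,r,m$, and identify it with a sum of squared norms of operators on $SU(r+1)$-invariants. We then prove a Brill--Noether theorem with moving ramification: if $g\ge 11(m+2)(r+1)^2$, the problem has the expected dimension and the virtual number is the actual number. For $r\ge2$, a bound on $m$ linear in $g$ is necessary. For pencils in genus 1, the formula explains Lian's duality as the Regge symmetry of $6j$-symbols.
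\end{abstract}

\maketitle

\section{Introduction}

\begin{question}\label{question}
Let $(C,p_1,\ldots,p_n)$ be a general point of $\cM_{g,n}$. Fix integers $r\ge1$ and $d$, and partitions $\lambda^1,\ldots,\lambda^{n+m}$ with at most $r+1$ parts. Let $G$ be the scheme of tuples $(V,p_{n+1},\ldots,p_{n+m})$ such that all $n+m$ points of $C$ are distinct and $V$ is a $g^r_d$ with ramification at least $\lambda^i$ at $p_i$ for every $i$. What is the dimension of $G$? When $G$ is finite, how many points does it have?
\end{question}

Put $N=r+1$ and $D=N^2-1$. The expected dimension of $G$ is $\rho+m$, where
\begin{equation*}
\rho=g-N(g-d+r)-\sum_i|\lambda^i|,
\end{equation*}
so we expect a finite answer when $\rho=-m$.

The case $m=0$ is the Brill--Noether theorem with ramification of Eisenbud--Harris \cite{eh_lls}. For one moving point and $n=0$, the dimension theory comes from the study of divisors on $\overline{\cM}_{g,1}$ \cite{eh_irr,farkas}; see also \cite{lehman}. The number of solutions in that case was found by Farkas--Tarasca \cite{ft}. For pencils, Hurwitz spaces show that the dimension is always as expected. Here Lian \cite{lian}, extending \cite{hm,logan} and other work, gave closed formulas in genus 1 and a degeneration formula in all genera.

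Lian points out two obstacles to going beyond pencils. First, the moving points can collide, and his method of removing the resulting excess sees only the total vanishing at each point, which for $r\ge2$ loses information. Second, for $r\ge2$ the dimension can really be too large. Moreover, limit linear series alone do not tell us when this happens. An elliptic component carrying a moving point has many series with very negative Brill--Noether number, and one must decide which of them can be smoothed. This difficulty is stressed in \cite{ft,lehman}. For $r,m\ge2$ we know of no earlier general answer to either half of Question \ref{question}.

We address both halves. Suppose that $\rho=-m$. In \S\ref{virtual_section} we define a virtual number $\Nvir$ of solutions, by taking the closure of the Schubert conditions as the points collide. The Pl\"ucker formula leaves $gD-m$ units of ramification unassigned, so we assume $m\le gD$. To state our formulas, append $gD-m$ copies of the partition $(1)$ to the list of the $\lambda^i$, and let $\cI=\{n+1,\ldots,n+gD\}$.

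Let $\Delta(z)=\prod_{j<l}(z_j-z_l)$, in $N$ variables. For a tuple $\mu=(\mu_i)$ of vectors $\mu_i\in\bZ^N$, let $K_\mu$ be the product over $i$ of the coefficient of $z^{\mu_i}$ in the Schur polynomial $S_{\lambda^i}(z)$. Write $z^\mu=\prod_iz^{\mu_i}$, and let $\bar\mu_i$ be the column vector $(\mu_{ij}-\mu_{iN})_{1\le j\le r}$.

\begin{thm}\label{formula}
For all $g,r,n,m$ as above,
\begin{equation*}
\Nvir=\frac{(-1)^{\binom N2}}{N!\,(gD-m)!}\;\big[(z_1\cdots z_N)^d\big]\;\Delta(z)^{2-2g}\sum_\mu K_\mu\,\gamma_\mu\,z^\mu,
\end{equation*}
where
\begin{equation*}
\gamma_\mu=\Big[\prod_{i\in\cI}t_i\Big]\;\bigg(\Delta\Big(\sum_{i\in\cI}t_i\mu_i\Big)^2\det\Big(\sum_{i\in\cI}t_i\bar\mu_i\bar\mu_i^{T}\Big)\bigg)^g.
\end{equation*}
\end{thm}

Square brackets denote the extraction of a coefficient. The sum over $\mu$ turns out to be divisible by $\Delta(z)^{2g}$.

The formula has many cancelling terms, but it can be put in a manifestly non-negative form. Let $W$ be the tensor product of the irreducible unitary representations of $SU(N)$ with highest weights $\lambda^1,\ldots,\lambda^{n+gD}$. Let $J^1,\ldots,J^D$ be a basis of the traceless Hermitian matrices, orthonormal for the trace form, and let $J^a_{(i)}$ denote $J^a$ acting on the $i$-th factor of $W$. For a $D$-element subset $I\subset\cI$, the \emph{volume operator}
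\begin{equation*}
Q_I=\det\big(J^a_{(i)}\big)_{1\le a\le D,\;i\in I}
\end{equation*}
is Hermitian and commutes with $SU(N)$.

\begin{thm}\label{squares}
With $\|\cdot\|$ the Hilbert--Schmidt norm of an operator on $W^{SU(N)}$, we have
\begin{equation*}
\Nvir=\frac{N^g}{(gD-m)!}\sum_{(I_1,\ldots,I_g)}\big\|Q_{I_1}\cdots Q_{I_g}\big\|^2,
\end{equation*}
where the sum is over ordered partitions of $\cI$ into $g$ sets of size $D$.
\end{thm}

Lian observed that his counts $N_{d_1,d_2,d_3,d_4}$ of pencils in genus 1 are invariant under $d_i\mapsto d+2-d_i$ \cite[Theorem 1.4]{lian}. He verified this by computer algebra and left its explanation open.

\begin{cor}\label{duality}
Let $C_{12},C_{23}$ be the Casimir operators of the indicated pairs of factors, acting on the $SU(2)$-invariants in the tensor product of the irreducible representations of dimensions $d_1,\ldots,d_4$. Then $N_{d_1,d_2,d_3,d_4}=-\tr\,[C_{12},C_{23}]^2$. In particular, Lian's duality follows from the Regge symmetry of $6j$-symbols.
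\end{cor}

Our main geometric result is a Brill--Noether theorem with moving ramification. It places no restriction on $d$, on $n$, or on the partitions.

\begin{thm}\label{bn}
Suppose that $g\ge 11(m+2)(r+1)^2$, or that $r=1$. Then:
\begin{enumerate}
\item[(a)] Every component of $G$ has dimension $\rho+m$. In particular, $G$ is empty if $\rho<-m$.
\item[(b)] If $\rho=-m$, then $G$ consists of exactly $\Nvir$ reduced points.
\end{enumerate}
\end{thm}

For the proof, we represent an obstruction to deforming $V$ by a section of a line bundle on $C\times C$ vanishing twice along the diagonal, and follow it along a chain of elliptic curves. It has an integer weight at each node, which can increase only near the marked points. A transcendence degree argument shows that the weight cannot stay constant for long, and this bounds the length of the chain.

The range in Theorem \ref{bn} is not claimed to be sharp, and outside it we make no claim that $\Nvir$ is enumerative. Linearity in $g$ is optimal: for $r\ge2$, part (a) fails as soon as $m>gr/(r+2)$, see Remark \ref{sharp}. We do not know whether the factor $(r+1)^2$ can be replaced by a constant.

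After fixing notation in \S\ref{prelim_section}, we prove Theorem \ref{formula} in \S\ref{virtual_section}, and Theorem \ref{squares} and Corollary \ref{duality} in \S\ref{squares_section}. Theorem \ref{bn} is proved in \S\ref{lls_section}, which uses only \S\ref{prelim_section} and \S\ref{def_section}.

\section{Preliminaries}\label{prelim_section}

\subsection{Conventions}
The ground field is $\bC$, and cohomology has rational coefficients. A $g^r_d$ is an $N$-dimensional subspace $V\subset H^0(C,L)$ with $\deg L=d$. It has \textbf{ramification} $\lambda$ at $p$ if its vanishing orders there are $a_j=j+\lambda_{N-j}$, for $0\le j\le r$. We write $\rho(V;p_1,\ldots,p_\ell)$ for $g-N(g-d+r)$ minus the total size of the actual ramification partitions at the $p_i$.

Suppose that a pointed curve with a linear series specializes to a stable pointed curve of compact type. For each component $Y$, let $\rho_Y$ be the Brill--Noether number of the $Y$-aspect with respect to all special points of $Y$. By \cite{eh_lls},
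\begin{equation}\label{additivity}
\sum_Y\rho_Y\le\rho(V;p_1,\ldots,p_\ell).
\end{equation}
Recall also that for general $C$, the variety $G^r_d(C)$ is smooth of the expected dimension \cite{eh_petri}.

\subsection{Numerology}
The Wronskian of $V$ is a non-zero section of $L^N\otimes K_C^{\binom N2}$, vanishing to order $|\lambda|$ at a point of ramification $\lambda$. Its degree is
\begin{equation*}
R=N(d+r(g-1))=g-N(g-d+r)+gD.
\end{equation*}
Hence, on any smooth curve and for any points,
\begin{equation}\label{plucker}
\rho(V;p_1,\ldots,p_\ell)\ge -gD.
\end{equation}
The \textbf{Wronski map} $G^r_d(C)\to\Sym^RC$ is finite. Indeed, the divisor determines $L$ up to $N$-torsion, and on $\Gr(N,H^0(L))$ the map is a base-point-free linear projection of the Pl\"ucker embedding.

\begin{rem}\label{sharp}
Examples of the following kind are familiar, cf.\ \cite{eh_irr,farkas}. A general pencil of degree $e$ on a general curve has $n+3g$ simple ramification points, where $n=2e-g-2\ge0$. Of these, $n$ can be put in general position. Mark $m\le 3g$ of the others. The $r$-th symmetric power of the pencil has ramification of size $\binom{r+1}2$ at each of the $n+3g$ points, so
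\begin{equation*}
\rho=\tbinom{r+1}{2}(3g-m)-gD.
\end{equation*}
For $r\ge2$, this is less than $-m$ exactly when $m>gr/(r+2)$.
\end{rem}

\subsection{Schubert calculus}
For a virtual bundle $E$, put $\eu_x(E)=\sum_ic_i(E)x^{\rk E-i}$. Let $\cV$ be a bundle of rank $N$, and let $x_1,\ldots,x_N$ be the Chern roots of $\cV^\vee$. We use three standard facts.

First, let $\cJ$ be a bundle with a complete flag of quotients $\cJ_a$ of rank $a$. The locus in $\Hom(\cV,\cJ)$ where $\rk(\cV\to\cJ_{j+\nu_{N-j}})\le j$ for $0\le j\le r$ has codimension $|\nu|$. By \cite{kl}, its class is the factorial Schur polynomial
\begin{equation}\label{kl}
\det\big(\eu_{x_j}(\cJ_{\nu_l+N-l})\big)_{j,l}\big/\Delta(x).
\end{equation}

Second, let $\cL$ be a Poincar\'e bundle on $C\times\Pic^d(C)$, numerically trivial on the fibers over $C$. Let $E$ be its derived push-forward to $\Pic^d(C)$, and let $\cV$ be the tautological bundle on $G^r_d(C)$. Writing $E=[E_0\to E_1]$, the variety $G^r_d(C)$ is the zero locus of $\cV\to E_1$ in $\Gr(N,E_0)$. So a symmetric polynomial $F(x)$ pushes forward to
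\begin{equation}\label{gysin}
\frac{(-1)^{\binom N2}}{N!}\big[(x_1\cdots x_N)^{-1}\big]\frac{\Delta(x)^2F(x)}{\prod_j\eu_{x_j}(E)}\in H^*(\Pic^d(C)).
\end{equation}
Here $\eu_x(E)=x^{d+1-g}\exp(-\theta/x)$, see \cite[Ch.\ VII]{acgh}.

Third, a zero-dimensional Schubert problem given by ramification conditions at general points of $\bP^1$ is reduced \cite{mtv}.

\section{The virtual count: Proof of Theorem \ref{formula}}\label{virtual_section}

\subsection{The number $\Nvir$}\label{def_section}
Fix partitions $\lambda^1,\ldots,\lambda^\ell$ and an integer $M\gg0$. Let $\fB$ be the stack whose objects over $T$ consist of:
\begin{itemize}
\item a finite flat $T$-scheme $Z$ with sections $p_1,\ldots,p_\ell$, which locally on $T$ is isomorphic to the divisor $M\sum p_i$ in $\bA^1_T$;
\item a line bundle $L$ on $Z$, and a bundle $\cV$ of rank $N$ on $T$.
\end{itemize}
Any generator of the algebra $\cO_Z$ gives such an isomorphism, and the generators form an open subset of a vector bundle. Hence the obvious map $\bA^\ell\to\fB$ is smooth and surjective, and $\fB$ is a smooth algebraic stack.

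In the vector bundle $\Hom(\cV,H^0(Z,L))$ over $\fB$, consider the locus where the $p_i$ are distinct and the Schubert condition $\lambda^i$ holds for the flag of quotients $L|_{ap_i}$, for every $i$. Let $\Omega$ be its closure. It has codimension $\sum|\lambda^i|$. Restriction of sections maps $G^r_d(C)\times C^\ell$ to this vector bundle, and we write $[\Omega]$ also for the pulled-back class.

\begin{defn}
When $\ell=n+m$ and $\rho=-m$, let $\Nvir$ be the integral of $[\Omega]$ over $G^r_d(C)\times\{(p_1,\ldots,p_n)\}\times C^m$.
\end{defn}

Away from the diagonals, the preimage of $\Omega$ in this product is the scheme $G$. At every point of the preimage, the Wronskian vanishes on $\sum|\lambda^i|p_i$, because this condition is closed.

\subsection{Outline of proof}
The class $[\Omega]$ is determined by its restrictions to the diagonal strata of $\fB$, which are given by the Littlewood--Richardson rule. We use this to compare $[\Omega]$ with Euler classes attached to the maximal torus of $GL_N$. On a fixed curve, the two differ by a power of the Vandermonde determinant. We then integrate over $G^r_d(C)$. When all ramification is assigned, only one term survives, for degree reasons.

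\subsection{Colliding Schubert conditions}
Let $\psi_i$ and $\xi_i$ be the first Chern classes of the cotangent line and of $L$ at $p_i$. For $B\subset\{1,\ldots,\ell\}$, let $\delta_B$ be the class of the locus where the $p_i$, $i\in B$, coincide. On that locus we write $\psi_B,\xi_B$ for the common classes. By the splitting principle, we may treat the $x_j$ as classes on $\fB$.

For a set partition $\pi$ of $\{1,\ldots,\ell\}$, let $\fB_\pi$ be the stratum where exactly the points in each block coincide. It is the classifying stack of an extension of a torus by a unipotent group. Its cohomology is the polynomial ring on the $x_j$ and the $\psi_B,\xi_B$ for $B\in\pi$. Its normal bundle has Euler class $\prod_B(-\psi_B)^{|B|-1}$, which is not a zero divisor. By the Gysin sequences, as in \cite{ab}, a class on $\fB$ is determined by its restrictions to the strata. Moreover, a class vanishing on all but the closed stratum is $\delta_{\{1,\ldots,\ell\}}$ times a polynomial.

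Define linear maps $\Phi^0$ on $\bQ[z_1,\ldots,z_N]$ and $\Phi$ on symmetric polynomials, with values in $\bQ[x,\hbar]$, by
\begin{equation*}
\Phi^0(z_1^{a_1}\cdots z_N^{a_N})=\prod_{j=1}^N\prod_{i=0}^{a_j-1}(x_j+i\hbar),\qquad \Phi(f)=\frac{\Phi^0(f\Delta)}{\Delta(x)}.
\end{equation*}
Note that $\Phi^0(\Delta)=\Delta(x)$. By \eqref{kl}, the Schubert condition $\nu$ at one point has class $\Phi(S_\nu)(x+\xi,\psi)$.

We define two multilinear families of classes on $\fB$ by
\begin{equation*}
\langle S_{\lambda^1},\ldots,S_{\lambda^\ell}\rangle=[\Omega],\qquad
\langle z^{\mu_1},\ldots,z^{\mu_\ell}\rangle^0=\prod_{j=1}^N\eu_{x_j}\big(H^0(L|_{A_j})\big),\quad A_j=\sum_i\mu_{ij}p_i.
\end{equation*}

\begin{lem}\label{strata}
The restriction of $\langle f_1,\ldots,f_\ell\rangle$ to $\fB_\pi$ is $\prod_{B\in\pi}\Phi(\prod_{i\in B}f_i)(x+\xi_B,\psi_B)$. The same holds for $\langle\;\rangle^0$ and $\Phi^0$.
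\end{lem}

\begin{proof}
For $\langle\;\rangle^0$, filter $L|_{A_j}$ by order of vanishing. For $\langle\;\rangle$, work in the chart $\bA^\ell$. Near the stratum, $H^0(Z,L)$ is a direct sum over the blocks and $\Omega$ is the corresponding product. So we may assume that there is one block, and argue as in \cite{eh_cusp}.

Identify $H^0(Z,L)$ with the polynomials of degree less than $M\ell$. On the fiber of $\Omega$ over $(p,\ldots,p)$, the Wronskian vanishes to order at least $\sum|\lambda^i|$ at $p$. This fiber therefore lies in the union of the Schubert varieties $\Omega_\nu$ with $|\nu|=\sum|\lambda^i|$, and of the locus of non-injective maps, which has larger codimension. Thus $\Omega$ meets the stratum properly, in a cycle $\sum c_\nu\Omega_\nu$. Comparing $GL_N$-equivariant classes with a general fiber gives $\sum c_\nu S_\nu=\prod_i S_{\lambda^i}$.
\end{proof}

Let $t_i$ be commuting variables with $t_i^2=0$, and put $t_B=\prod_{i\in B}t_i$. Define the \textbf{cumulants} $\kappa_B(x,\hbar)$ of $f_1,\ldots,f_\ell$ by
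\begin{equation}\label{cumulants}
\Phi\Big(\prod_i(1-t_if_i/\hbar)\Big)=\exp\Big(-\frac1\hbar\sum_{B\ne\emptyset}t_B\kappa_B\Big),
\end{equation}
and define $\kappa^0_B$ likewise from $\Phi^0$. Equivalently, $\Phi(\prod_{i\in I}f_i)$ is the sum over set partitions $\pi$ of $I$ of $\prod_{B\in\pi}(-\hbar)^{|B|-1}\kappa_B$. Divisibility statements like the next one are known in algebraic combinatorics as small cumulant properties \cite{df}.

\begin{lem}\label{expansion}
The $\kappa_B$ are polynomials, and
\begin{equation*}
\langle f_1,\ldots,f_\ell\rangle=\sum_\pi\prod_{B\in\pi}\delta_B\,\kappa_B(x+\xi_B,\psi_B).
\end{equation*}
The same holds for $\langle\;\rangle^0$ and $\kappa^0$.
\end{lem}

\begin{proof}
We use induction on $\ell$. Subtract from the left side the terms with at least two blocks. By Lemma \ref{strata}, the difference vanishes on every non-closed stratum, so it is $\delta_{\{1,\ldots,\ell\}}$ times a polynomial. Restriction to the closed stratum identifies that polynomial with $\kappa_{\{1,\ldots,\ell\}}$.
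\end{proof}

\subsection{The class of $\Omega$ on a fixed curve}
On $G^r_d(C)\times C^\ell$, let $\eta_i$ be the point class of the $i$-th factor $C$. Given $\mu$, put $y=\sum_i\eta_i\mu_i$, a vector of $N$ classes. Let $E(-A_j)$ be the derived push-forward of $\cL(-A_j)$.

\begin{prop}\label{class}
After inverting $\Delta(x)$ and the $x_j$, the polynomial representing $[\Omega]$ on $G^r_d(C)\times C^\ell$ is
\begin{equation*}
\sum_\mu K_\mu\left(\frac{\Delta(x-y)}{\Delta(x)}\right)^{2-2g}T_\mu,\qquad\text{where}\quad T_\mu=\prod_{j=1}^N\frac{\eu_{x_j}(E)}{\eu_{x_j}(E(-A_j))}.
\end{equation*}
\end{prop}

\begin{proof}
We compute with $x$ as a formal variable and coefficients in $H^*(\Pic^d(C)\times C^\ell)$. Take $f_i=S_{\lambda^i}$, add an index $0$ with $f_0=\Delta$, and set
\begin{equation*}
U=\frac1{\Delta(x)}\sum_{B\subset\{1,\ldots,\ell\}}t_B\,\kappa^0_{B\cup\{0\}}.
\end{equation*}
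Its constant term is 1. Taking the coefficient of $t_0$ in \eqref{cumulants} for $\Phi^0$ gives
\begin{equation*}
\Phi\Big(\prod_{i\ge1}(1-t_if_i/\hbar)\Big)=U\cdot\Phi^0\Big(\prod_{i\ge1}(1-t_if_i/\hbar)\Big),
\end{equation*}
that is,
\begin{equation}\label{tilt}
\sum t_B\kappa_B=\sum t_B\kappa^0_B-\hbar\log U.
\end{equation}

By Lemma \ref{expansion}, $[\Omega]$ is the coefficient of $t_1\cdots t_\ell$ in $F=\exp\big(\sum t_B\delta_B\kappa_B(x+\xi_B,\psi_B)\big)$. Define $F^0$ likewise. On $C^\ell$ we have $\delta_B\psi_B=(2g-2)\eta_B$, where $\eta_B=\prod_{i\in B}\eta_i$, and $\eta_B$ annihilates $\xi_B$ and $\psi_B$. So \eqref{tilt} yields
\begin{equation*}
F=F^0\cdot\overline U^{\,2-2g},
\end{equation*}
where $\overline U$ is obtained from $U$ by setting $\hbar=0$ and replacing each $t_i$ by $t_i\eta_i$.

Now let $k\ge0$. We evaluate $\langle f_1,\ldots,f_\ell,\Delta,\ldots,\Delta\rangle^0$, with the $k$ extra points held at distinct fixed positions, in two ways. In Lemma \ref{expansion}, a block with two fixed points contributes zero, and a block consisting of $B$ and one fixed point contributes $\eta_B\kappa^0_{B\cup\{0\}}(x,0)$. So the class is the coefficient of $t_1\cdots t_\ell$ in $\Delta(x)^kF^0\overline U^{\,k}$.

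On the other hand, $\langle z^{\mu_1},\ldots,z^{\mu_\ell}\rangle^0=T_\mu$ by definition. Adding a fixed point $o$ to $A_j$ multiplies this by $\eu_{x_j}(\cL(-A_j)|_o)=x_j-y_j$. Therefore
\begin{equation*}
[t_1\cdots t_\ell]\,F^0\overline U^{\,k}=\sum_\mu K_\mu\left(\frac{\Delta(x-y)}{\Delta(x)}\right)^kT_\mu.
\end{equation*}
Both $\overline U$ and $\Delta(x-y)/\Delta(x)$ are unipotent, so both sides are polynomial in $k$. We may thus put $k=2-2g$.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}
Let $a_1,b_1,\ldots,a_g,b_g$ be a symplectic basis of $H^1(C)$. A superscript $(i)$ denotes pullback from the $i$-th factor of $C^\ell$. The pullback of the point class of $\mathrm{Jac}(C)^r$ under the Abel--Jacobi map $(A_j-A_N)_{j\le r}$ is
\begin{equation*}
\mathrm{AJ}_\mu=\prod_{k=1}^g\prod_{j=1}^r\Big(\sum_i\bar\mu_{ij}a_k^{(i)}\Big)\Big(\sum_i\bar\mu_{ij}b_k^{(i)}\Big).
\end{equation*}

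\begin{prop}\label{pushforward}
If $\sum|\lambda^i|=R$, then the push-forward of $[\Omega]$ to $C^\ell$ is
\begin{equation*}
\frac{(-1)^{\binom N2}}{N!}\big[(z_1\cdots z_N)^d\big]\;\Delta(z)^{2-2g}\sum_\mu K_\mu\,z^\mu\,\Delta(y)^{2g}\,\mathrm{AJ}_\mu.
\end{equation*}
\end{prop}

\begin{proof}
Let $\theta_j$ be the pullback of $\theta$ under $(L,p_1,\ldots,p_\ell)\mapsto L(-A_j)$. The bundle $\cL(-A_j)$ is the pullback of a normalized Poincar\'e bundle, twisted by a line bundle of class $-y_j$. Hence, with $z=x-y$,
\begin{equation*}
\eu_{x_j}(E(-A_j))=z_j^{\,d+1-g-\deg A_j}\exp(-\theta_j/z_j).
\end{equation*}
Insert Proposition \ref{class} into \eqref{gysin}, expanding each term in the region $|x_1|\gg\cdots\gg|x_N|$. The nilpotent translation from $x$ to $z$ does not change the residue. Apart from the constant in \eqref{gysin}, we obtain
\begin{equation*}
\sum_\mu K_\mu\big[(z_1\cdots z_N)^{d-g}\big]\;\Delta(z)^{2-2g}z^\mu\cdot\Delta(z+y)^{2g}\prod_j\exp(\theta_j/z_j).
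\end{equation*}
The factor $\Delta(z)^{2-2g}z^\mu$ is homogeneous of degree $Nr(1-g)+R=Nd$. So only the part of degree $-Ng$ of the remaining factor contributes. Since $\theta_j^{g+1}=0$, this is its part of lowest degree, namely
\begin{equation*}
\Delta(y)^{2g}\prod_j\frac{\theta_j^g}{g!\,z_j^g}.
\end{equation*}
Finally, $\theta^g/g!$ is the point class. Thus $\theta_N^g/g!$ is the class of a translate of the graph of $\cO(A_N)$, and the integral of $\prod_j\theta_j^g/g!$ over $\Pic^d(C)$ is $\mathrm{AJ}_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
For $f$ homogeneous, the definition of $\Phi$ gives
\begin{equation*}
\Phi(fS_{(1)})=\Phi(f)\Big(\sum_jx_j+\big(\tbinom N2+\deg f\big)\hbar\Big).
\end{equation*}
Comparing restrictions to strata, we find for an additional point $p_0$ that
\begin{equation*}
\langle S_{(1)},S_{\lambda^1},\ldots,S_{\lambda^\ell}\rangle=[\Omega]\cdot\Big(\sum_jx_j+N\xi_0+\tbinom N2\psi_0-\sum_i|\lambda^i|\delta_{\{0,i\}}\Big).
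\end{equation*}
This is the subtraction of diagonals used in \cite{lian}. Integrating over $p_0\in C$ multiplies $[\Omega]$ by $R-\sum|\lambda^i|$. Consequently, appending $gD-m$ moving points with ramification $(1)$ multiplies $\Nvir$ by $(gD-m)!$.

It remains to integrate $\Delta(y)^{2g}\mathrm{AJ}_\mu$ over $C^{\cI}$. A monomial of $\mathrm{AJ}_\mu$ contributes only if, for each $k$, the classes $a_k$ and $b_k$ occur at the same set $I$ of $r$ points. We may therefore replace the $k$-th factor of $\mathrm{AJ}_\mu$ by
\begin{equation*}
\sum_{|I|=r}\det(\bar\mu_i)_{i\in I}^2\,\eta_I=\det\Big(\sum_i\eta_i\bar\mu_i\bar\mu_i^T\Big),
\end{equation*}
where the equality is the Cauchy--Binet formula. The integral is $\gamma_\mu$.
\end{proof}

\begin{rem}
Take $r=g=n=1$, $m=3$ and $\lambda^i=(d_i-1)$. Then $\bar\mu_i$ runs through $d_i-1,d_i-3,\ldots,1-d_i$, and only terms with $\sum\bar\mu_i=0$ contribute. For these, $\gamma_\mu=2\bar\mu_2\bar\mu_3\bar\mu_4(\bar\mu_2+\bar\mu_3+\bar\mu_4)$. So $\Nvir=\sum\bar\mu_1\bar\mu_2\bar\mu_3\bar\mu_4$, in agreement with \cite[Theorem 1.3(b)]{lian}.
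\end{rem}

\section{Sums of squares: Proof of Theorem \ref{squares} and Corollary \ref{duality}}\label{squares_section}

In this section $\ell=n+gD$, and $\pm$ denotes a sign independent of the partitions.

\subsection{A trace formula}
For $X\in\mathfrak{sl}_N$ and $a\in H^*(C)$, put
\begin{equation*}
X[a]=\sum_iX_{(i)}a^{(i)}\in\End(W)\otimes H^*(C^\ell).
\end{equation*}
The graded commutator of $X[a]$ and $X'[a']$ is $[X,X'][aa']$, and the $H^*(C^\ell)$-valued trace vanishes on graded commutators. In particular, $X[\eta]$ commutes with every $X'[a]$ with $\deg a>0$. Let $X$ run through the basis consisting of the off-diagonal matrix units $E_\alpha$ and the $H_j=E_{jj}-E_{NN}$, and set
\begin{equation*}
P=\prod_{k=1}^g\Big(\prod_XX[a_k]\prod_XX[b_k]\Big).
\end{equation*}
The factors in each inner product anticommute, so a change of basis multiplies that product by the determinant. In particular, $P$ commutes with $SU(N)$.

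\begin{lem}\label{trace}
For diagonal $z\in SU(N)$,
\begin{equation*}
\Delta(z)^{2g}\tr(zP)=\pm\sum_\mu K_\mu z^\mu\Delta(y)^{2g}\mathrm{AJ}_\mu.
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $z$ is regular. Consider any product $P'$ of elements $X[a]$ with $\deg a>0$. If $P'$ has a factor $E_\beta[\eta]$, moving that factor once around the trace gives $\tr(zP')=z^\beta\tr(zP')$. Hence $\tr(zP')=0$. If $Y=E_\alpha[a_k]$ and $P'$ is odd, the same move gives
\begin{equation*}
(1-z^{-\alpha})\tr(zYP')=\tr\big(z(YP'+P'Y)\big).
\end{equation*}

Write $P=\pm YP'$, which is possible because $Y$ anticommutes with all factors to its left. The anticommutator $YP'+P'Y$ is a sum of terms in which one factor $X[b_k]$ is replaced by $\pm[E_\alpha,X][\eta]$. By the first observation, only $X=E_{-\alpha}$ contributes to the trace. So the pair $E_\alpha[a_k],E_{-\alpha}[b_k]$ may be replaced by $\pm[E_\alpha,E_{-\alpha}][\eta]/(1-z^{-\alpha})$.

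Repeat this for all $\alpha$ and $k$. The denominators multiply to $\pm\Delta(z)^{2g}$. The remaining operator is diagonal. On a tensor product of vectors of weights $\mu_i$, the factors $[E_\alpha,E_{-\alpha}][\eta]$ multiply to $\pm\Delta(y)^{2g}$, and the factors $H_j[a_k],H_j[b_k]$ multiply to $\pm\mathrm{AJ}_\mu$.
\end{proof}

The lemma also proves the divisibility asserted after Theorem \ref{formula}.

\begin{proof}[Proof of Theorem \ref{squares}]
By Lemma \ref{trace} and the Weyl integration formula, the class in Proposition \ref{pushforward} equals $\pm\tr(P\mid W^{SU(N)})$. Our basis has Gram determinant $\pm N$, so passing to the basis $J^a$ produces a factor $\pm N^g$. On $C^\cI$ we have
\begin{equation*}
\prod_{a=1}^DJ^a[a_k]=\sum_{|I|=D}Q_I\prod_{i\in I}a_k^{(i)},
\end{equation*}
and likewise for $b_k$. In a term of top degree, $a_k$ and $b_k$ occur at the same set $I_k$, and the sets $I_k$ partition $\cI$. The $Q_{I_k}$ are then commuting Hermitian operators, so $\tr\prod_kQ_{I_k}^2=\|\prod_k Q_{I_k}\|^2$.

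This proves the theorem up to a sign depending only on $N$ and $g$. To fix the sign, take $m=0$, all $\lambda^i=(1)$, and $d$ large. Then $\Nvir$ is the top self-intersection on $G^r_d(C)$ of the pullback of an ample class under the finite Wronski map, so it is positive.
\end{proof}

\subsection{Duality}
\begin{proof}[Proof of Corollary \ref{duality}]
Here $N=2$ and $J^a=\sqrt2\,S^a$, where the $S^a$ are the spin operators. Take the fixed point to be the fourth. The Casimir $C_{ij}$ is $2\,S_{(i)}\cdot S_{(j)}$ plus a scalar, so $[C_{12},C_{23}]=\pm4\sqrt{-1}\det(S^a_{(i)})_{a,i\le3}$. Theorems \ref{squares} and \ref{bn} give
\begin{equation*}
N_{d_1,d_2,d_3,d_4}=16\tr\big(\det(S^a_{(i)})^2\big)=-\tr\,[C_{12},C_{23}]^2.
\end{equation*}
Let $j_i=(d_i-1)/2$, so that $\sum j_i=d$. On the invariants, $C_{12}$ and $C_{23}$ have simple eigenvalues $e(e+1)$ and $f(f+1)$. Up to a common sign, the matrix relating their orthonormal eigenbases has entries $\sqrt{(2e+1)(2f+1)}$ times the left side of
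\begin{equation*}
\begin{Bmatrix}j_1&j_2&e\\ j_3&j_4&f\end{Bmatrix}=\begin{Bmatrix}\frac d2-j_1&\frac d2-j_2&e\\ \frac d2-j_3&\frac d2-j_4&f\end{Bmatrix}.
\end{equation*}
This identity is the Regge symmetry \cite{regge,boalch}. It shows that the pair $(C_{12},C_{23})$ is unchanged up to conjugation by $j_i\mapsto\frac d2-j_i$, which is the substitution $d_i\mapsto d+2-d_i$.
\end{proof}

For $N=2$, the operator $Q_I$ is the volume operator of a quantum tetrahedron, whose Regge symmetry is well known in physics \cite{amm}.

\section{Enumerativity via limit linear series: Proof of Theorem \ref{bn}}\label{lls_section}

The description of obstructions below extends the classical one by the Petri and Gaussian maps \cite[Ch.\ XXI]{acg}. The idea of following a tensor through a degeneration comes from the proofs of the Gieseker--Petri theorem in \cite{eh_petri,welters}. The new step is to bound how long its weight can remain constant.

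\subsection{Obstructions}
Let $L$ be a line bundle on a smooth curve $Y$.

\begin{defn}
A \textbf{kernel} is a non-zero tensor $\phi=\sum s_j\otimes t_j$, with $s_j,t_j$ rational sections of $L$ and $K_Y\otimes L^{-1}$, which vanishes to order at least 2 along the diagonal of $Y\times Y$. Locally, this means $\sum s_jt_j=\sum s_j't_j=0$.

Using a coordinate and a trivialization of $L$ at a point $p$, expand $\phi=\sum c_{ab}x^ay^b\,dy$. The \textbf{weight} of $\phi$ at $p$ is $w_p=1+\min\{a+b:c_{ab}\ne0\}$. The \textbf{leading sequence} is $(c_{a,w_p-1-a})_{a\in\bZ}$, taken up to scaling and shifting.
\end{defn}

These do not depend on the choices, and they are unchanged when $L$ is twisted by a divisor. Suppose that $\phi$ has rank at most $N$. Choosing the $s_j$ with distinct orders at $p$, we see that the leading sequence has at most $N$ non-zero entries, and that $w_p=1+\min_j\ord_p(s_jt_j)$.

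\begin{lem}\label{degree}
Every kernel has rank at least $3$. If a kernel of rank at most $N$ is regular outside a finite set $\Sigma$ with $2g(Y)-2+|\Sigma|\ge0$, then
\begin{equation*}
\sum_{p\in\Sigma}w_p\le N\big(2g(Y)-2+|\Sigma|\big).
\end{equation*}
\end{lem}

\begin{proof}
Let $k\ge2$ be the order of vanishing along the diagonal. Linearly independent sections have non-zero Wronskian, so $k+1$ is at most the rank. Now $\sum s_j^{(k)}t_j$ is a non-zero $(k+1)$-differential. It is regular outside $\Sigma$ and has order at least $w_p-k-1$ at $p$. Its degree is $(k+1)(2g(Y)-2)$.
\end{proof}

Let $V$ be a $g^r_d$ with basis $s_j$ on a stable pointed smooth curve $(C,p_1,\ldots,p_\ell)$. An \textbf{obstruction} is a kernel $\sum s_j\otimes t_j$ such that:
\begin{itemize}
\item the $t_j$ are regular away from the $p_i$;
\item the weight at each $p_i$ is positive;
\item none of the differentials $s_lt_j$ has a residue.
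\end{itemize}
Let $\cG\to\cM_{g,\ell}$ be the space of all linear series with at least the ramification that $V$ has at the $p_i$. It is determinantal, so all its components have dimension at least $3g-3+\ell+\rho(V;p_1,\ldots,p_\ell)$.

\begin{lem}\label{tangent}
The tangent space to $\cG$ at $V$ has exactly this dimension if and only if there is no obstruction.
\end{lem}

\begin{proof}
Let $\cD$ be the sheaf of first-order differential operators on $L$ whose symbol vanishes at the $p_i$. Let $\cQ\subset V^\vee\otimes L$ be the subsheaf of vector spaces whose stalk at $p_i$ is
\begin{equation*}
\{\sigma:\ord_{p_i}\sigma(s)\ge\ord_{p_i}s\text{ for all }s\in V\}+\End(V),
\end{equation*}
with no condition elsewhere. This is the condition of being tangent to the Schubert cell, and its codimension is the size of the ramification at $p_i$. The usual cocycle computation identifies $\mathbb{H}^1(\cD\to\cQ)$ with the first-order deformations in $\cG$ of $V$ together with a basis up to scaling. We have $\mathbb{H}^0=0$. By Riemann--Roch, the tangent space to $\cG$ has dimension
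\begin{equation*}
\chi(\cQ)-\chi(\cD)-D+\dim\mathbb{H}^2=3g-3+\ell+\rho(V;p_1,\ldots,p_\ell)+\dim\mathbb{H}^2.
\end{equation*}

Here $\mathbb{H}^2$ is the cokernel of $H^1(\cD)\to H^1(\cQ)$. For large $M$, the sheaf $\cQ$ contains $V^\vee\otimes L(-M\sum p_i)$ with finite-dimensional quotient. By Serre duality, $H^1(\cQ)^\vee$ consists of the tensors $\sum s_j\otimes t_j$, regular away from the $p_i$, such that $\Res_{p_i}\sum\sigma(s_j)t_j=0$ for all $\sigma\in\cQ_{p_i}$. The two summands of $\cQ_{p_i}$ give the weight condition and the residue condition. Such a tensor annihilates $H^1(\cD)$ exactly when the homomorphism $\cD\to K_C$, $\partial\mapsto\sum(\partial s_j)t_j$, is zero. This is vanishing to order 2 along the diagonal.
\end{proof}

\subsection{Specialization}
Consider a family of stable pointed curves over a disc with parameter $\epsilon$. Assume that it is smooth over the punctured disc, and that the central fiber $X_0$ has compact type. Suppose we are given linear series $V$ and obstructions $\phi$ over the punctured disc, meromorphic at $\epsilon=0$. After a base change, $L$ extends over $X_0$.

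For a component $Y$ of $X_0$, choose a basis $s_j$ of $V$ that restricts to linearly independent rational sections on $Y$. Up to a twist at the nodes, these span the $Y$-aspect of $V$. Scale $\phi$ by a power of $\epsilon$ so that the $t_j$ are generically regular along $Y$ and do not all vanish on it. Restriction gives a kernel $\phi_Y$ of rank at most $N$. It is regular away from the special points of $Y$, and has positive weight at the marked points.

\begin{lem}\label{nodes}
The differentials $s_lt_j|_Y$ have no residues. Let $w,w'$ be the weights of $\phi_Y,\phi_{Y'}$ at a node joining $Y$ and $Y'$. Then $w,w'\ne0$ and $w+w'\ge0$. If $w+w'=0$, each of the two leading sequences is the reverse of the other.
\end{lem}

\begin{proof}
On a nearby fiber, $s_lt_j$ has no residues and every vanishing cycle is separating. So its integral over each vanishing cycle is zero, which gives the first claim in the limit. If $w=0$, then for a basis with distinct orders at the node some $s_jt_j$ has a simple pole, a contradiction.

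Near the node the family is $zz'=\epsilon^e$. Expand $\phi=\sum\phi_{ab}(\epsilon)x^ay^b\,dy/y$ in the coordinate $z$. Then $\phi_Y$ consists of the terms minimizing $\ord\phi_{ab}$, and $\phi_{Y'}$ of those minimizing $\ord\phi_{ab}+e(a+b)$. Let $(a,b)$ and $(a',b')$ index leading terms of $\phi_Y$ and $\phi_{Y'}$, so that $a+b=w$ and $a'+b'=-w'$. Then
\begin{equation*}
\ord\phi_{ab}\le\ord\phi_{a'b'}\le\ord\phi_{ab}+e(w+w').
\end{equation*}
Thus $w+w'\ge0$, and in case of equality the same terms lead on both sides.
\end{proof}

\subsection{Kernels on two-pointed elliptic curves}
Let $E$ be a curve of genus 1, with points $p,p'$ whose difference is not torsion. Let $\phi$ be a kernel, regular away from $p$ and $p'$. Denote its weights there by $w,w'$ and its leading sequences by $c,c'$. We write $\bQ(c)$ for the field generated by the ratios of the entries of $c$.

Call $L$ \textbf{special} if $L\cong\cO(ap+bp')$ for some $a,b\in\bZ$, and \textbf{free} otherwise. After twisting, we assume that $\deg L=0$, and that $L=\cO$ if $L$ is special. We trivialize $K_E$.

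By Riemann--Roch, $H^0(E\setminus\{p,p'\},L)$ has a basis $(f_a)_{a\in\bZ}$ in which $f_a$ has orders $(a,-a-1)$ at $(p,p')$. There are two exceptions when $L=\cO$: then $f_0=1$ has orders $(0,0)$, and $f_{-1}$ has orders $(-1,-1)$. Let $(f^*_b)$ be the analogous basis for $L^{-1}$. At each of the two points, the basis elements have distinct orders. So the weight of $\phi$ there is the least weight of a term $f_a\otimes f_b^*$ that occurs in it.

\begin{lem}\label{monotone}
We have $w+w'\le0$. If equality holds, then $c'$ is algebraic over any field of definition of $E,p,p',L$ and $c$.
\end{lem}

\begin{proof}
The two weights of $f_a\otimes f^*_b$ have positive sum only if $L=\cO$ and $ab=0$. So $w+w'>0$ would force $\phi=1\otimes f+\tilde f\otimes1$ for some functions $f,\tilde f$. This has rank at most 2, contrary to Lemma \ref{degree}. Applying this to a difference, we see that a kernel with weights $(w,-w)$ is determined by its leading terms at $p$. The second claim follows.
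\end{proof}

The next lemma is the heart of the proof. We say that $(E,p,p')$ is \textbf{generic} over a field if its moduli point in $M_{1,2}$ has transcendence degree 2 over that field.

\begin{lem}\label{rigid}
Suppose that $L=\cO$, that $w=-w'\ge1$, and that $(E,p,p')$ is generic over $\bQ(c)$. Then $c$ and $c'$ are palindromic. The entries at distance $(w+1)/2$ from the center are zero in $c$ and non-zero in $c'$.
\end{lem}

\begin{proof}
Normalize the $f_a$ to have leading coefficient 1 at $p$. The weights force
\begin{equation}\label{shape}
\phi=\sum_{a+b=w-1}c_a\,f_a\otimes f_b+u\,f_w\otimes1+v\,1\otimes f_w,\qquad c_{-1}=c_w=0.
\end{equation}
Throughout, $b$ stands for $w-1-a$. We claim that, on a curve generic over $\bQ(c)$, a kernel of the form \eqref{shape} can be neither
\begin{enumerate}
\item[(i)] antisymmetric, nor
\item[(ii)] symmetric with $u=v=0$.
\end{enumerate}
This suffices. By (i), $\phi$ minus its transpose is zero, so both sequences are palindromic. By (ii), $v\ne0$. The center of $c$ is $(w-1)/2$, and $c_{-1}=0$. The center of $c'$ is $-(w+1)/2$, and its entry of index 0 comes from the term $v\,1\otimes f_w$.

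To prove the claim, suppose that (i) or (ii) holds. By genericity, a kernel of the same kind with the same $c$ exists on a general two-pointed curve of genus 1. Specialize to $\bP^1$ with $p=0$, $p'=\infty$, and the points $1$ and $q$ glued, where $q$ is not a root of unity. For $a\ne-1$, the function $f_a$ specializes to
\begin{equation*}
z^a(1-\beta_az),\qquad \beta_a=\frac{1-q^a}{1-q^{a+1}}.
\end{equation*}
The coefficients $u,v$ remain finite in the limit, since otherwise rescaling would give a kernel of rank at most 2. Differentiate \eqref{shape} in the first variable and restrict to the diagonal. The coefficients of $z^{w-1}$ and $z^w$ give
\begin{align}
\sum_ac_a\big((a+1)\beta_a+a\beta_b\big)&=wu,\label{first}\\
\sum_ac_a(a+1)\beta_a\beta_b&=(w+1)\beta_wu.\label{second}
\end{align}
Eliminating $u$, we obtain an identity $\sum c_aP_a=0$ of rational functions of $q$, where
\begin{equation*}
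P_a=w(a+1)\beta_a\beta_b-(w+1)\beta_w\big((a+1)\beta_a+a\beta_b\big).
\end{equation*}
Since $\beta_0=0$, we have $P_0=0$ and $P_{w-1}=-w(w+1)(1-q^{w-1})/(1-q^{w+1})$.

The kernel has rank at least 3, so $c_a\ne0$ for some $a$ with $ab\ne0$. Fix the largest such $a$. Then $a\ge b$ by symmetry or antisymmetry. If $a=b$, we are in case (ii), and \eqref{second} reads $c_a(a+1)\beta_a^2=0$, which is false.

So $a>b$. Put $A=a+1=w-b$. Then $A>(w+1)/2$, and $A\ne w,w+1$ because $b\ne0,-1$. Hence $A$ divides neither $w$ nor $w+1$. Let $\zeta$ be a primitive $A$-th root of unity. At $q=\zeta$:
\begin{itemize}
\item $\beta_a$ has a simple pole, with residue $\varrho\ne0$;
\item $\beta_i$ is regular for $b\le i<a$, $i\ne-1$, because $|i+1|<A$;
\item $\beta_b$ and $\beta_w$ take the same finite value $\beta\ne0$, and $P_{w-1}$ is regular.
\end{itemize}
So only the terms indexed by $a$ and $b$ can have a pole at $\zeta$. The residue of $P_a$ is $-A\varrho\beta$, and that of $P_b$ is $(w(b+1)-(w+1)b)\varrho\beta=A\varrho\beta$. Therefore $c_a=c_b$, which excludes (i). In case (ii), the left side of \eqref{second} has residue $c_a(w+1)\varrho\beta\ne0$, while the right side is zero.
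\end{proof}

\subsection{Chains of elliptic curves}
\begin{prop}\label{unobstructed}
Let $C$ be a general curve of genus $g\ge11(\ell+1)N^2$. Let $p_1,\ldots,p_\ell$ be any distinct points of $C$, and let $V$ be a $g^r_d$ with $\rho(V;p_1,\ldots,p_\ell)\le0$. Then $V$ has no obstruction.
\end{prop}

\begin{proof}
Suppose otherwise. Degenerate $C$ to a chain of $g$ elliptic curves, whose two-pointed interior components have algebraically independent moduli over $\bQ$. After a base change, the points, the series and the obstruction vary in a family. Let $X_0$ be the stable pointed limit.

Call an interior elliptic component of $X_0$ \textbf{clean} if its only special points are its two original nodes. Apart from the two ends, at most $\ell$ elliptic components are not clean. The clean components form at most $\ell+1$ connected sub-chains, which we call \textbf{runs}.

\emph{Step 1: at most $\ell D$ clean components have a free line bundle.} On a clean component, the vanishing orders at the two nodes satisfy $a_j+a'_{r-j}\le d$. Equality holds for at most one $j$, and for none if the line bundle is free. So $\rho_Y\ge0$, and $\rho_Y\ge1$ in the free case. Likewise $\rho_Y\ge0$ on an end component with a single special point. By \eqref{plucker}, $\rho_Y\ge0$ on rational components, and $\rho_Y\ge-D$ on the remaining elliptic components, of which there are at most $\ell$. Now apply \eqref{additivity}.

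\emph{Step 2: the weight drops at most $\Theta=N(3\ell+4)$ times.} For a clean component $Y$, let $w^-_Y,w^+_Y$ be the weights of $\phi_Y$ at its left and right nodes. List the integers $-w_Y^-,w_Y^+$ from left to right. By Lemmas \ref{nodes} and \ref{monotone}, this list is non-increasing along each run.

Let $X'$ be a connected component of the union of the non-clean components, of genus $g'$ and with $\ell'$ marked points. It meets the rest of $X_0$ in at most two nodes. Sum Lemma \ref{degree} over the components of $X'$, and discard the non-negative contributions of marked points and internal nodes. We find that the weights on $X'$ at its boundary nodes sum to at most $N(2g'+\ell')$.

Put a zero at each end of the list. By Lemma \ref{nodes}, the list rises by at most $N(2g'+\ell')$ across each $X'$. The total fall along the runs is therefore at most $N(2(\ell+2)+\ell)=\Theta$.

Now cut the runs wherever the list drops, and discard the components inside which it drops. We discard at most $\Theta$ components. We are left with at most $\Theta+\ell+1$ sub-chains on which the list is constant, which we call \textbf{stretches}.

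\emph{Step 3: a stretch with $f$ free components has at most $4f+2N-1$ components.} The weights are non-zero by Lemma \ref{nodes}. So we can order the stretch as $Y_1,\ldots,Y_h$ in such a way that each $Y_j$ has weight $w\ge1$ at its first node and $-w$ at its second. Let $c^{(j-1)}$ and $c^{(j)}$ be the leading sequences at these nodes. By Lemma \ref{nodes}, this notation is consistent up to reversal.

Let $k_j$ be the field generated by the moduli of $Y_1,\ldots,Y_j$, and let $\tau_j\ge0$ be the transcendence degree of $k_j(c^{(j)})$ over $k_j$. Then $\tau_0\le N-1$. Call $Y_j$ \textbf{constrained} if it is not generic over $\bQ(c^{(j-1)})$. The transcendence degree of $k_j(c^{(j-1)})$ over $k_j$ is at most $\tau_{j-1}$. If $Y_j$ is constrained, it is at most $\tau_{j-1}-1$, because $Y_j$ is generic over $k_{j-1}$.

By Lemma \ref{monotone}, passing from $c^{(j-1)}$ to $c^{(j)}$ adds nothing to the transcendence degree if the line bundle is special, and at most 1 if it is free. Since $\tau_h\ge0$, at most $N-1+f$ components are constrained.

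Of two consecutive special components, at least one is constrained. Otherwise Lemma \ref{rigid} would apply to both, and the entries of the sequence between them at distance $(w+1)/2$ from its center would be both non-zero and zero. The special components form at most $f+1$ intervals, so there are at most $2(N-1+f)+f+1$ of them. This proves Step 3.

Combining the three steps,
\begin{equation*}
g\le(\ell+2)+\Theta+4\ell D+(2N-1)(\Theta+\ell+1)<11(\ell+1)N^2,
\end{equation*}
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{bn}}
If $r=1$, there are no obstructions at all, by Lemma \ref{degree}. Lemma \ref{tangent} and generic smoothness then give the statements on dimension and reducedness, and only the last paragraph below is needed. So assume that $g\ge11(m+2)N^2$, a hypothesis that persists when $m$ decreases. Adding a point with empty partition if necessary, assume that $n\ge1$.

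\emph{Emptiness.} Suppose that $\rho<-m$ and $G\ne\emptyset$. Keep $C$ fixed, and let all the fixed points tend to one general point $p$. Take limits of the series and of the moving points. By continuity of the Wronski map, we obtain a series $V$ and distinct points $p,q_1,\ldots,q_{m'}$, with $m'\le m$ and
\begin{equation*}
\rho(V;p,q_1,\ldots,q_{m'})<-m.
\end{equation*}
This holds for general $(C,p)$. Hence we may take $V$ on a component of the corresponding space $\cG$ that dominates $\cM_{g,1}$. That component has dimension at least $3g-2$, which is more than expected. So $V$ has an obstruction by Lemma \ref{tangent}, contrary to Proposition \ref{unobstructed}.

\emph{Dimension.} Every component of $G$ has dimension $e\ge\rho+m$. On a finite cover of an open subset of the component, mark all the remaining ramification points. Since the Wronski map is finite, some $e$ of the non-fixed marked points vary independently. Say that $e_1$ of these are original moving points and $e_2$ are new. Regard all $e$ of them as fixed general points, and impose ramification $(1)$ at the new ones. This gives a non-empty problem with $m-e_1$ moving points and Brill--Noether number $\rho-e_2$. By the emptiness statement, $e\le\rho+m$. This proves (a).

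\emph{Reducedness.} Let $\rho=-m$. By (a), every point of $G$ has exactly the prescribed ramification. By Lemma \ref{tangent} and generic smoothness over $\cM_{g,n}$, it suffices to show that no point of $G$ has an obstruction. For $n=1$, this is Proposition \ref{unobstructed}.

For $n\ge2$, suppose there is an obstruction. Let the fixed points collide at a general point $p\in C$, so that they become general points of a rational tail, and take the stable limit of all $n+m$ points. Suppose that $C$ has $m'\le m$ special points other than $p$. Then $\rho_C\ge-m'$ by (a), and $\rho_Y\ge0$ on rational components. By \eqref{additivity}, $m'=m$. So the limit is $C\cup_p\bP^1$, with the moving points on $C$, and with $\rho_C=-m$ and $\rho_{\bP^1}=0$.

By Lemma \ref{nodes}, one of $\phi_C,\phi_{\bP^1}$ has positive weight at the node, and is therefore an obstruction for the corresponding aspect. On $C$, this contradicts Proposition \ref{unobstructed}. On $\bP^1$, the fiber of $\cG\to\cM_{0,n+1}$ is reduced of dimension zero by \cite{mtv}. So the tangent space has the expected dimension, which contradicts Lemma \ref{tangent}.

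\emph{The count.} A point of the preimage of $\Omega$ lying over a diagonal would give a series with Brill--Noether number at most $-m$, with respect to the fixed points and fewer than $m$ other points. By (a), there is no such series. So the preimage of $\Omega$ is the finite reduced scheme $G$. At its points the ramification is exact, so $\Omega$ is smooth there, and each point contributes 1 to $\Nvir$. \qed

\begin{thebibliography}{99}
\bibitem{amm} V. Aquilanti, D. Marinelli, A. Marzuoli, \emph{Hamiltonian dynamics of a quantum of space: hidden symmetries and spectrum of the volume operator, and discrete orthogonal polynomials}, J. Phys. A 46 (2013).
\bibitem{acg} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves II}, Springer, 2011.
\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.
\bibitem{ab} M. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).
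\bibitem{boalch} P. Boalch, \emph{Regge and Okamoto symmetries}, arXiv:math/0603398.
\bibitem{df} M. Do{\l}\c{e}ga, V. F\'eray, \emph{Cumulants of Jack symmetric functions and the $b$-conjecture}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{eh_cusp} D. Eisenbud, J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983).
\bibitem{eh_petri} D. Eisenbud, J. Harris, \emph{A simpler proof of the Gieseker--Petri theorem on special divisors}, Invent. Math. 74 (1983).
\bibitem{eh_lls} D. Eisenbud, J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986).
\bibitem{eh_irr} D. Eisenbud, J. Harris, \emph{Irreducibility of some families of linear series with Brill--Noether number $-1$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\bibitem{farkas} G. Farkas, \emph{Brill--Noether with ramification at unassigned points}, arXiv:1301.5673.
\bibitem{ft} G. Farkas, N. Tarasca, \emph{Pointed Castelnuovo numbers}, arXiv:1501.04882.
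\bibitem{hm} J. Harris, D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).
\bibitem{kl} G. Kempf, D. Laksov, \emph{The determinantal formula of Schubert calculus}, Acta Math. 132 (1974).
\bibitem{lehman} R. Lehman, \emph{Brill--Noether-type theorems with a movable ramification point}, arXiv:0804.4657.
\bibitem{lian} C. Lian, \emph{Enumerating pencils with moving ramification on curves}, arXiv:1907.09087.
\bibitem{logan} A. Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. 125 (2003).
\bibitem{mtv} E. Mukhin, V. Tarasov, A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. 22 (2009).
\bibitem{regge} T. Regge, \emph{Symmetry properties of Racah's coefficients}, Nuovo Cimento 11 (1959).
\bibitem{welters} G. Welters, \emph{A theorem of Gieseker--Petri type for Prym varieties}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
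\end{thebibliography}

\end{document}
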